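\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bX{\mathbf{X}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fm{\mathfrak{m}}
\newcommand\mmu{\boldsymbol{\mu}}
\newcommand\ol{\overline}
\newcommand\ed{\operatorname{ed}}
\newcommand\trdeg{\operatorname{tr\,deg}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Gal{\operatorname{Gal}}
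\newcommand\Br{\operatorname{Br}}
\newcommand\HH{\operatorname{H}}

\begin{document}

\title[Essential dimension of moduli of curves]
{Essential dimension of moduli of curves:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brosnan, Reichstein and Vistoli determined the essential dimension of the
stacks of smooth and of stable $n$-pointed curves of genus $g$ in
characteristic $0$. We give a short proof of their theorem, for all $g$
and $n$. The upper bounds come from adding a vector to a curve so as to
kill its automorphisms. The genericity theorem, stable reduction, gerbes
and canonical dimension are not used. The one case of Karpenko's
incompressibility theorem that is needed, for curves of genus $1$, is
proved with a Koszul complex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$ of characteristic $0$. We are concerned with the
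following problem.

\begin{question}
How many algebraically independent parameters over $k$ does it take to
write down an arbitrary $n$-pointed curve of genus $g$ over an arbitrary
extension of $k$?
\end{question}

This number is the essential dimension of the moduli stack $\cM_{g,n}$
if the curves are smooth, and of $\ol{\cM}_{g,n}$ if they are stable; see
\S\ref{s.rigid}. It was computed by Brosnan, Reichstein and Vistoli, and
our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.2]{BRV}}]\label{t.main}
For all $g,n\ge 0$,
\[
\ed\cM_{g,n}=
\begin{cases}
0 & \text{for }(g,n)=(0,1),\ (0,2),\\
2 & \text{for }(g,n)=(0,0),\ (1,1),\\
5 & \text{for }(g,n)=(2,0),\\
+\infty & \text{for }(g,n)=(1,0),\\
3g-3+n & \text{in all other cases.}
\end{cases}
\]
If $2g-2+n>0$, then $\ed\ol{\cM}_{g,n}$ has the same value.
\end{theorem}

The original proof rests on two general results. The first is the
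genericity theorem \cite[Theorem 6.1]{BRV}, which reduces the computation
to the generic gerbe. It is proved there, and extended in \cite{RV}, by
combining deformation to the normal bundle with a specialization theorem
for gerbes over discrete valuation rings. The shortest proof that we know
is due to Bresciani and Vistoli \cite{BV1}. It is an induction on
codimension, each step of which uses their valuative criterion with root
stacks \cite{BV2}. The second result is a formula for the essential
dimension of a gerbe banded by roots of unity \cite[Theorem 4.1]{BRV}. It
depends on the theory of canonical dimension and on Karpenko's
incompressibility theorem.

We use neither of these. All the upper bounds in the stable range follow
from one inequality.

\begin{theorem}\label{t.descent}
Let $\cX$ be a smooth, irreducible, separated Deligne--Mumford stack of
finite type over $k$. Let $\cV$ be a vector bundle of rank $r\ge 0$ on
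$\cX$, and suppose that the automorphism group of a geometric generic
point of $\cX$ acts faithfully on the fiber of $\cV$. Then
\[
\ed\cX\le\dim\cX+r .
\]
\end{theorem}

With $\cV=0$ this gives the bound $3g-3+n$. With $\cV$ the Hodge bundle
it gives the exceptional values $2=1+1$ for $(1,1)$ and $5=3+2$ for
$(2,0)$.

Theorem~\ref{t.descent} can be deduced from the genericity theorem. The
point is that it has a direct proof, given in \S\ref{s.descent}, in which
nothing is specialized. Passing to the total space of $\cV$ makes the
generic automorphism group trivial. After that, any object together with
a general normal vector to its closure has no automorphisms. This pair is
therefore a point of an algebraic space of the required dimension, and it
descends to the residue field of that point.

The lifting to the normal bundle is taken from the proof of
\cite[Theorem 6.1]{BRV}, where it prepares the specialization argument.
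What seems to be new is that, after the passage to $\cV$, it finishes the
proof by itself. The use of a faithful representation to bound essential
dimension goes back to Buhler and Reichstein \cite{BR}; for gerbes see
\cite[\S2]{Yang}.

For the lower bounds in genus $2$ and genus $1$ we take the examples that
underlie \cite[\S\S4, 7, 8]{BRV}, but argue with the curves themselves.
In genus $2$ the argument comes down to the parity of a valuation
(\S\ref{s.Mgn}). In genus $1$ (\S\ref{s.Tate}) it needs Karpenko's
theorem for algebras of prime degree only, and we prove that case in
\S\ref{s.BS}. No result of \cite{BRV} is assumed. The genericity theorem
and the formula for gerbes have other applications, and we do not reprove
them.

\section{Fields of definition and rigid objects}\label{s.rigid}

\begin{definition}
Let $\cX$ be an algebraic stack over $k$ and let $K/k$ be a field
extension. An object $\xi\in\cX(K)$ \emph{descends} to a field $M$ with
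$k\subset M\subset K$ if it is isomorphic to the base change of an object
of $\cX(M)$. We write $\ed_k\xi$ for the least value of $\trdeg_kM$ among
such fields. The \emph{essential dimension} $\ed\cX$ is the supremum of
$\ed_k\xi$ over all $K$ and $\xi$.
\end{definition}

If $k\subset F\subset K$, we define $\ed_F\xi$ in the same way with $F$ as
base field. An object that descends to $M$ also descends to the
compositum $MF\subset K$, so
\begin{equation}\label{e.base}
\ed_F\xi\le\ed_k\xi .
\end{equation}
Also, if $\xi$ is the image of $\eta$ under a morphism of stacks, then
$\ed_k\xi\le\ed_k\eta$.

For the rest of this section $\cX$ is a separated Deligne--Mumford stack
of finite type over $k$. We need two standard facts.
\begin{enumerate}[\upshape (A)]
\item $\cX$ has a coarse moduli space $\bX$, which is an algebraic space
of finite type over $k$ and of dimension $\dim\cX$ \cite{KM}.
\item \'Etale locally on $\bX$, the stack $\cX$ is the quotient of a
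scheme by a finite group \cite[Lemma 2.2.3]{AV}. Thus, given a geometric
point of $\cX$, there are a finite group $\Gamma$ acting on a scheme $U$
and an \'etale morphism $[U/\Gamma]\to\cX$, bijective on automorphism
groups, such that the point lifts to $U$.
\end{enumerate}

For $\xi\in\cX(K)$, let $\Aut(\xi)$ be the finite group of automorphisms
of $\xi$ over an algebraic closure $\ol K$. Call $\xi$ \emph{rigid} if
this group is trivial. The inertia stack is finite and unramified over
$\cX$, so the complement of its identity section has closed image. Hence
the rigid objects form an open substack. Having trivial inertia, this
substack is an algebraic space.

The \emph{field of moduli} of $\xi$ is the residue field of its image in
$\bX$, regarded as a subfield of $K$.

\begin{lemma}\label{l.rigid}
\hfil
\begin{enumerate}[\upshape (a)]
\item If $\xi$ descends to $M$, then $M$ contains the field of moduli of
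$\xi$. In particular, $\ed\cX\ge\dim\cX$.
\item If $\xi$ is rigid, then $\ed_k\xi\le\dim\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The morphism $\Spec K\to\bX$ factors through $\Spec M$. For the
second assertion, apply this to objects over the generic points of $\bX$.

(b) A $K$-point of an algebraic space of finite type over $k$ factors
through the residue field of its image, and the transcendence degree of
that field is at most the dimension of the space.
\end{proof}

\section{A descent theorem for smooth Deligne--Mumford stacks}
\label{s.descent}

In this section we prove Theorem~\ref{t.descent}. Both parts of the next
lemma are well known; for a recent use of (b) on tame stacks, see the
proof of \cite[Proposition 4.3]{IO}.

\begin{lemma}\label{l.linear}
Let $G$ be a finite group.
\begin{enumerate}[\upshape (a)]
\item Let $V$ be a vector space over an infinite field $K$. If $G$ acts
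linearly and faithfully on $V\otimes_K\ol K$, then some vector of $V$ has
trivial stabilizer.
\item Let $(R,\fm)$ be a noetherian local $\QQ$-algebra. If $G$ acts
faithfully on $R$ and trivially on $R/\fm$, then it acts faithfully on
$\fm/\fm^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vectors of $V$ fixed by a given $\sigma\neq1$ form a proper
subspace, and $V$ is not a finite union of proper subspaces.

(b) If $\sigma$ is trivial on $\fm/\fm^2$, then it is trivial on every
$\fm^i/\fm^{i+1}$, and so it is unipotent on the $\QQ$-vector space
$R/\fm^j$ for every $j$. Having finite order, it is trivial on $R/\fm^j$.
Since $\bigcap_j\fm^j=0$, we get $\sigma=1$.
\end{proof}

Recall that an object over $K$ of the total space of a vector bundle
$\cV$ on $\cX$ is a pair $(\xi,v)$, with $\xi\in\cX(K)$ and $v$ in the
$K$-vector space $\cV_\xi$. Its automorphism group is the stabilizer of
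$v$ in $\Aut(\xi)$.

\begin{proof}[Proof of Theorem~\ref{t.descent}]
The total space of $\cV$ is a smooth, irreducible, separated
Deligne--Mumford stack of dimension $\dim\cX+r$. It has a rigid object by
Lemma~\ref{l.linear}(a), so its generic point is rigid. Every object
$\xi$ of $\cX$ is the image of $(\xi,0)$. We may therefore replace $\cX$
by this total space, and assume that $r=0$ and that the generic point of
$\cX$ is rigid.

Let $\xi\in\cX(K)$, and let $\cY\subset\cX$ be the closure of its image,
with the reduced structure. Then $\xi$ lies over the generic point of
$\cY$. After removing the singular locus of $\cY$ from $\cX$, we may
assume that $\cY$ is smooth. Let $\cN$ be the normal bundle of $\cY$ in
$\cX$. Its total space has dimension $\dim\cX$.

We claim that $G=\Aut(\xi)$ acts faithfully on $\cN_\xi\otimes_K\ol K$.
Choose $U$, $\Gamma$ and a lifting $u\colon\Spec\ol K\to U$ of $\xi$ as
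in (B), so that $G$ is the stabilizer of $u$ in $\Gamma$. Let $z\in U$ be
the image of $u$, and let $(R,\fm)$ be the regular local ring
$\cO_{U,z}$. The group $G$ acts on $R$. It fixes the embedding
$R/\fm\hookrightarrow\ol K$ given by $u$, so it acts trivially on
$R/\fm$. It acts faithfully on $R$, because the generic point of
$\Spec R$ lies over the generic point of $\cX$, which is rigid. Since
$U\to\cX$ is \'etale and $z$ lies over the generic point of $\cY$, the
inverse image of $\cY$ in $U$ is reduced and has $z$ as a generic point.
Its ideal in $R$ is thus $\fm$. Hence the representation
$\cN_\xi\otimes_K\ol K$ is dual to $(\fm/\fm^2)\otimes_{R/\fm}\ol K$, and
the claim follows from Lemma~\ref{l.linear}(b).

By Lemma~\ref{l.linear}(a) there is a vector $v\in\cN_\xi$ such that
$(\xi,v)$ is a rigid object of the total space of $\cN$.
Lemma~\ref{l.rigid}(b), applied to that total space, gives
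\[
\ed_k\xi\le\ed_k(\xi,v)\le\dim\cX. \qedhere
\]
\end{proof}

\section{Rational self-maps of a Brauer--Severi variety}\label{s.BS}

The result of this section is used only for $(g,n)=(1,0)$. It is the
prime degree case of a theorem of Karpenko \cite{Kar}. The idea of
deriving it from a congruence for Euler characteristics is due to
Zainoulline \cite{Zai}, whose degree formula was given simpler proofs by
Haution \cite{Hau} and Koll\'ar \cite{Kol1}. We obtain the congruence
without Riemann--Roch or Chow groups, from the familiar divisibility of
the cohomology of twisted sheaves (compare \cite{Kol2}). For background
on central simple algebras see \cite{GS}.

\begin{proposition}\label{p.BS}
Let $A$ be a central division algebra of prime degree $p$ over a field
$F$, and let $X$ be its Brauer--Severi variety. Then every rational map
$X\dashrightarrow X$ over $F$ is dominant. Consequently, if
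$F\subset M\subset F(X)$ and $X(M)\neq\emptyset$, then $\trdeg_FM=p-1$.
\end{proposition}

\begin{proof}
The variety $X$ parametrizes the $p$-dimensional right ideals of $A$, so
its tautological bundle $\cI$ is a sheaf of right $A$-modules. Over
$\ol F$ we have $X\simeq\PP^{p-1}$ and $\cI\simeq\cO(-1)^{\oplus p}$.

Let $Z$ be a geometrically integral projective $F$-variety of dimension
$p-1$ and let $\phi\colon Z\to X$ be a morphism. Put $\deg\phi=0$ if
$\phi$ is not dominant. We claim that
\begin{equation}\label{e.degree}
\deg\phi\equiv\chi(Z,\cO_Z)\pmod p .
\end{equation}
Set $h(m)=\chi(Z_{\ol F},\phi^*\cO(-m))$. For $0<m<p$ the algebra
$A^{\otimes m}$ has degree $p^m$ and index $p$, so the $F$-dimension of
every finite $A^{\otimes m}$-module is divisible by $p^{m+1}$. The
cohomology groups of $\phi^*\cI^{\otimes m}$ are such modules, and
$\chi(Z,\phi^*\cI^{\otimes m})=p^mh(m)$. Hence $p$ divides $h(m)$ for
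$0<m<p$.

Choose $x\in X(\ol F)$ such that $\phi$ is finite and flat, of degree
$\deg\phi\ge0$, over a neighborhood of $x$. The Koszul complex of $p-1$
linear forms cutting out $x$ pulls back to a resolution of the structure
sheaf of $\phi^{-1}(x)$. Taking Euler characteristics, we find
\[
\deg\phi=\sum_{m=0}^{p-1}(-1)^m\binom{p-1}{m}h(m)\equiv h(0)\pmod p,
\]
which is \eqref{e.degree}.

Now let $Z\subset X\times X$ be the closure of the graph of a rational
map. By \eqref{e.degree} the degrees of the two projections $Z\to X$ are
congruent modulo $p$. The first has degree $1$, so the second is
dominant. For the last assertion, an $M$-point of $X$ with
$M\subset F(X)$ defines a rational map $X\dashrightarrow X$ whose image
has dimension at most $\trdeg_FM$.
\end{proof}

\section{The essential dimension of $\cM_{g,n}$: the finite cases}
\label{s.Mgn}

Suppose first that $2g-2+n>0$. Then $\ol\cM_{g,n}$ is a smooth,
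irreducible, separated Deligne--Mumford stack of finite type and of
dimension $3g-3+n$, and $\cM_{g,n}$ is a dense open substack
\cite{DM,Knu}. It is classical that the generic pointed curve is rigid
unless $(g,n)$ is $(1,1)$ or $(2,0)$. Outside these two cases,
Lemma~\ref{l.rigid}(a) and Theorem~\ref{t.descent} with $\cV=0$ give
\[
3g-3+n\le\ed\cM_{g,n}\le\ed\ol\cM_{g,n}\le 3g-3+n .
\]
In the two exceptional cases the generic automorphism group is generated
by the elliptic or hyperelliptic involution. This acts by $-1$ on
$\HH^0(C,\omega_C)$, the fiber of the Hodge bundle, which is a vector
bundle of rank $g$ on $\ol\cM_{g,n}$. So Theorem~\ref{t.descent} gives
\[
\ed\cM_{1,1}\le\ed\ol\cM_{1,1}\le2
\qquad\text{and}\qquad
\ed\cM_{2,0}\le\ed\ol\cM_{2,0}\le5 .
\]
For $(g,n)\ne(1,0)$, Theorem~\ref{t.main} is now reduced to the following
proposition. Parts (a) and (b) are proved as in
\cite[Proposition 7.1]{BRV}. In (d), the conic and the valuation come
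from the proofs of Theorems 7.2 and 4.1(b) of that paper.

\begin{proposition}
\hfil
\begin{enumerate}[\upshape (a)]
\item $\ed\cM_{0,1}=\ed\cM_{0,2}=0$.
\item $\ed\cM_{0,0}=2$.
\item $\ed\cM_{1,1}\ge2$.
\item $\ed\cM_{2,0}\ge5$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Over any field the only objects are $(\PP^1,0)$ and
$(\PP^1,0,\infty)$, and these descend to $k$.

\smallskip
(b) A curve of genus $0$ is a conic $ax^2+by^2=z^2$, so it descends to
$k(a,b)$. Now let $a,b$ be indeterminates and let $Q_0$ be this conic
over $k_0=\ol k(a,b)$. It has no rational point, because $z^2-ax^2$ is
non-zero and of even $b$-adic valuation whenever $(x,z)\ne(0,0)$. By
Tsen's theorem, a conic over a field of transcendence degree at most $1$
over $\ol k$ has a rational point. Hence
$\ed_kQ_0\ge\ed_{\ol k}Q_0\ge2$.

\smallskip
(c) Suppose that the elliptic curve $y^2=x^3+st^2x+st^3$ over $k(s,t)$
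descends to a curve $y^2=x^3+ax+b$ over $M$. Then $a=u^4st^2$ and
$b=u^6st^3$ for some $u\in k(s,t)^*$ \cite[III.1]{Sil}. So $M$ contains
$a^3/b^2=s$ and $b/a=u^2t$. The second element has odd $t$-adic
valuation, so it is transcendental over $k(s)$.

\smallskip
(d) Let $Q_0/k_0$ be the conic of (b), and let $F$ be the function field
of the $7$-dimensional affine space $\HH^0(Q_0,\omega_{Q_0}^{-3})$. Put
$Q=(Q_0)_F$, and let $D\subset Q$ be the divisor of the tautological
section. Since $F/k_0$ is purely transcendental, $Q(F)=\emptyset$. Over
$\ol F$, the pair $(Q,D)$ is the projective line with the six zeros of a
generic binary sextic. Therefore
\begin{enumerate}[\upshape (i)]
\item $(Q,D)_{\ol F}$ has no non-trivial automorphism, and
\item the double cover of $Q_{\ol F}$ branched along $D$ lies over the
generic point of $\cM_{2,0}$.
\end{enumerate}

Let $L=F(Q)$ and $K=L(t)$, and let $\nu$ be the $t$-adic valuation of
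$K$. Note that $F$ is algebraically closed in $K$. Identify $Q_L$ with
$\PP^1_L$, and let $f(x_0,x_1)$ be a sextic form over $L$ defining $D_L$.
We will show that $\ed_kC\ge5$ for the genus $2$ curve
\[
C\colon\quad y^2=t\,f(x_0,x_1)
\]
over $K$. The form $f$ has no zero in $\PP^1(L)$, because
$D(L)=D(F)=\emptyset$. Hence
$\nu(f(x_0,x_1))=6\min(\nu(x_0),\nu(x_1))$ for all non-zero
$(x_0,x_1)\in K^2$, and so
\begin{enumerate}[\upshape (i)]
\setcounter{enumi}{2}
\item the fiber of $C\to Q_K$ over any $K$-point is obtained by adjoining
to $K$ the square root of an element of odd valuation.
\end{enumerate}

\smallskip
\textbf{Step 1:} $\ed_FC\ge2$. Suppose that $C$ descends to a curve $C_0$
over $M$, where $F\subset M\subset K$. Let $D_0$ be the branch divisor of
the canonical double cover $C_0\to\PP^1_M$. The isomorphism
$(C_0)_K\simeq C$ induces an isomorphism $(\PP^1,D_0)_K\simeq(Q,D)_K$. By
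(i) it is the only isomorphism between these pairs over $\ol K$, so it is
defined over $M$. Thus the cover $C\to Q_K$ descends to a cover
$C_0\to Q_M\simeq\PP^1_M$.

Choose $P\in Q(M)$. The fiber of $C_0$ over $P$ is $\Spec M[y]/(y^2-c)$
for some $c\in M$, and $\nu(c)$ is odd by (iii). Since $Q$ is projective,
$P$ reduces to a point of $Q$ over the residue field of $\nu|_M$. This
residue field is therefore a subfield of $L$ strictly larger than $F$. So
some $w\in M$ with $\nu(w)=0$ has residue transcendental over $F$. Then
$\nu$ is trivial on $F(w)$, and hence on the algebraic closure of $F(w)$
in $K$. It follows that $c$ is transcendental over $F(w)$, and
$\trdeg_FM\ge2$.

\smallskip
\textbf{Step 2:} $\ed_kC\ge5$. Let $F_0\subset K$ be the field of moduli
of $C$ over $k$. The curve $C_{\ol K}$ is the base change of the double
cover in (ii). So $\trdeg_kF_0=3$ and $F_0\subset\ol F\cap K=F$. By
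Lemma~\ref{l.rigid}(a), the inequality \eqref{e.base} and Step 1,
\[
\ed_kC=3+\ed_{F_0}C\ge3+\ed_FC\ge5. \qedhere
\]
\end{proof}

\section{Torsors under a Tate curve and the stack $\cM_{1,0}$}
\label{s.Tate}

The next proposition shows that $\ed\cM_{1,0}=+\infty$, and so completes
the proof of Theorem~\ref{t.main}. The choice of the Tate curve and the
cup product computation follow \cite[\S8]{BRV}.

\begin{proposition}
For every prime $p$ there is a smooth projective curve $C$ of genus $1$,
over an extension of $k$, with $\ed_kC\ge p-2$.
\end{proposition}

\begin{proof}
Let $F_1=\ol k(\!(q)\!)$. The Tate curve is an elliptic curve $E/F_1$
with a Galois-equivariant isomorphism
$E(\ol{F_1})\simeq\ol{F_1}^{\,*}/q^{\ZZ}$ \cite{Tate}. Its $p$-torsion
thus sits in an exact sequence
\[
0\longrightarrow\mmu_p\longrightarrow E[p]\longrightarrow\ZZ/p
\longrightarrow0,
\]
in which the class $e$ of $q^{1/p}$ maps to $1$. We extend scalars to
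$F=F_1(s)$, where $s$ is an indeterminate. Let
$\psi\colon\Gal(\ol F/F)\to\ZZ/p$ be a character cutting out
$F(s^{1/p})$. The elliptic curve $E'=E/\mmu_p$ contains
$E[p]/\mmu_p=\ZZ/p$, so $\psi$ is the cocycle of an $E'$-torsor $T$ over
$F$.

Consider the boundary map
$\partial\colon\HH^1(F,E')\to\HH^2(F,\mmu_p)\subset\Br F$. Lifting $\psi$
to the cochain $\sigma\mapsto\psi(\sigma)e$, we see that $\partial T$ is
represented by
\[
(\sigma,\tau)\longmapsto\psi(\tau)(\sigma e-e)
=\bigl(\sigma(q^{1/p})/q^{1/p}\bigr)^{\psi(\tau)} .
\]
This is the cup product of $\psi$ with the Kummer class of $q$. So
$\partial T$ is the class of the symbol algebra $A=(q,s)_\zeta$ of degree
$p$, for a suitable primitive $p$-th root of unity $\zeta$. This algebra
is split if and only if $s$ is a norm from $F(q^{1/p})$; see
\cite[\S4.7]{GS} for both facts. Norms from
$F(q^{1/p})=F_1(q^{1/p})(s)$ have $s$-adic valuation divisible by $p$.
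Hence $A$ is not split, and as $p$ is prime it is a division algebra. Let
$X$ be its Brauer--Severi variety. For every extension $M/F$, the exact
cohomology sequence and Ch\^atelet's theorem give
\begin{equation}\label{e.lift}
T_M\text{ lifts to an $E$-torsor}
\iff A_M\text{ is split}\iff X(M)\ne\emptyset .
\end{equation}

In particular, over $L=F(X)$ there is an $E$-torsor $C$ such that
$C/\mmu_p\simeq T_L$ as $E'$-torsors. Suppose that the underlying curve
of $C$ descends to a curve $C_0$ over $M$, where $F\subset M\subset L$.
By \eqref{e.base} it is enough to prove that $\trdeg_FM\ge p-2$, and we
may assume that $M$ is algebraically closed in $L$.

The curve $C_0$ is a torsor under its Jacobian $J$, and the action of $E$
on $C$ is given by an isomorphism of elliptic curves $E_L\simeq J_L$
\cite[X.3]{Sil}. The scheme of isomorphisms from $E_M$ to $J$ is finite
over $M$, so this isomorphism is defined over $M$. Thus $C_0$ is an
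$E$-torsor whose base change to $L$ is the torsor $C$.

The scheme of isomorphisms of $E'$-torsors from $C_0/\mmu_p$ to $T_M$ is
itself an $E'$-torsor, hence a curve over $M$. It has an $L$-point. So it
has a point over a field $M'$ with $M\subset M'\subset L$ and
$\trdeg_MM'\le1$. Then $X(M')\ne\emptyset$ by \eqref{e.lift}, and
Proposition~\ref{p.BS} gives
\[
p-1=\trdeg_FM'\le\trdeg_FM+1. \qedhere
\]
\end{proof}

\end{document}
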